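\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ess}{\mathrm{ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

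\title[Regular External Fields]{A Classification of Regular External Fields\\ for the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The static external fields whose Dirac vacuum lies in the free Fock space are determined. In particular, an electric potential vanishing at infinity is shown to have this property if and only if the first order term of the vacuum polarization operator is Hilbert--Schmidt. This settles a problem going back to Klaus, Nenciu, and Scharf. No a priori bound on the potential is required. The classification is extended to the Schatten classes $\fS_p$ with $2\le p<6$, and an example shows that the exponent $6$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the vacuum of the Dirac field in a static external field. In the Hilbert space $\fH=L^2(\R^3;\C^4)$ consider the free Dirac operator
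\[
D_0=\alpha\cdot P+\beta,\qquad P=-\ii\nabla,
\]
and a self-adjoint operator $D$, formally given by $D_0+V$ with a Hermitian matrix potential $V$. By the Shale--Stinespring theorem \cite{SS}, \cite[Chapter 10]{Thaller}, the vacuum of $D$ is a vector in the Fock space of $D_0$ if and only if
\begin{equation}\label{regular}
\sign(D)-\sign(D_0)\in\fS_2 .
\end{equation}
Here $\fS_p$ denotes the Schatten class, and $\sign(0)=1$. Following Klaus and Scharf \cite{KS}, one calls a field satisfying \eqref{regular} \emph{regular}. For an electric potential $V=v$, the first order term in the perturbation series for \eqref{regular} is Hilbert--Schmidt precisely when
\begin{equation}\label{first}
\int_{\R^3}\frac{|k|^2}{1+|k|}\,|\widehat v(k)|^2\,dk<\infty .
\end{equation}

Our aim is to find all regular fields. We do not presuppose that $D$ is given by a potential. We only require it to be \emph{local}, in the sense that the operators $M_k$ of multiplication by $e^{\ii k\cdot x}$ leave $\Dom(D)$ invariant and
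\begin{equation}\label{local}
M_kDM_k^*=D-\alpha\cdot k,\qquad k\in\R^3 .
\end{equation}
This covers closures of essentially self-adjoint operators $D_0+V$ on $C_0^\infty$, form sums with distributional potentials, and realizations defined by pointwise transmission conditions on surfaces.

For every local self-adjoint operator $D$ we prove the following (Theorems \ref{thm:HS} and \ref{thm:Sp}, respectively).

\medskip
{\it
\begin{itemize}
\item[(i)] Condition \eqref{regular} holds if and only if
\[
D=D_0+c+v+w\gamma_5\quad\text{on}\quad\Dom(D_0),\qquad \gamma_5=-\ii\alpha_1\alpha_2\alpha_3,
\]
where $v$ and $w$ are real, $\widehat v$ is a function satisfying \eqref{first}, $w\in H^{1/2}(\R^3)$, and $c$ is a constant such that $\sign(D)-\sign(D-c)$ has finite rank.

\medskip
\item[(ii)] Let $2\le p<6$ and $0\notin\spec_\ess(D)$. Then $\sign(D)-\sign(D_0)\in\fS_p$ if and only if $D$ is the form sum of $D_0$ and a potential from an explicit class $\cV_p$, which is modeled on the Besov space $B^{3/p-1}_{p,p}$.
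\end{itemize}
}
\medskip

Klaus and Scharf \cite{KS} found a large class of regular electric potentials. Nenciu and Scharf \cite{NS} excluded magnetic fields and placed the regular electric potentials between a sufficient and a necessary condition. These conditions are close to \eqref{first} but leave a gap at large momenta. For instance, the sufficient condition quoted from these works in \cite[proof of Theorem 2]{Hainzl} has an additional factor $\log(2+|k|)$ under the integral. The Coulomb potential, for which \eqref{first} diverges logarithmically, was shown not to be regular in a separate paper by Klaus \cite{Klaus}. The conjecture that emerged from this work is that first order perturbation theory gives the exact answer. Assertion (i) confirms it, and shows in addition that no regular fields exist beyond the reach of perturbation theory.

The analogous obstruction for the time evolution in magnetic fields is studied in \cite{Ruijsenaars}, \cite{DDMS}. The classes $\fS_p$ with $p>3$ were used by Mickelsson and Rajeev \cite{MR} to accommodate smooth vector potentials. Assertion (ii) identifies the exact smoothness needed for this when $p<6$. It is a nonlinear counterpart of the Janson--Wolff theorem on commutators \cite{JW}, and it fails for $p\ge6$ (Example \ref{ex:six}).

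The proofs are organized around the factorization $D=A^{1/2}HA^{1/2}$, with $A=|D_0|$ and a bounded indefinite operator $H$. Such factorizations and the accompanying condition
\begin{equation}\label{stab}
\Dom(|D|^{1/2})=\Dom(A^{1/2})
\end{equation}
have been studied by McIntosh \cite{McIntosh}, Nenciu \cite{Nenciu}, and Grubi\v si\'c, Kostrykin, Makarov, and Veseli\'c \cite{GKMV}. Our main step is to show that a Schatten class condition on $\sign(D)-\sign(D_0)$ forces \eqref{stab} (Theorem \ref{thm:stab}). To this end we average $\sign(D)$ over momentum translations and square the result. This produces substitutes for Littlewood--Paley projections that almost commute with $D$. The nonlinear condition on $\sign(D)$ then becomes a linear condition on $H$, which we analyze in the manner of the paracommutator theory of Janson and Peetre \cite{JP}. The results of \cite{KS}, \cite{NS}, \cite{Klaus} are not used.

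\section{Dirac Operators Defined by Forms}

Throughout, $2\le p<6$, and we fix exponents
\[
\tfrac12<s<\sigma<\min\{1,3/p\}.
\]
The norm in $\fS_p$ is $\|\cdot\|_p$, the spectral measure of $B$ is $\sE_B$, and $\tau_x$ is the translation by $x$. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and
\[
A=\la P\ra,\qquad \fH^t=H^t(\R^3;\C^4),\qquad \Pi_j=\sE_A([2^j,2^{j+1})),\quad j\ge0 .
\]
The operator $F_0=\sign(D_0)$ has the symbol $F_0(\xi)=(\alpha\cdot\xi+\beta)/\la\xi\ra$. Constants $C$ never depend on dyadic indices.

\subsection{Preliminaries}
We use three standard facts. If $(\Gamma_j)$ and $(\Gamma_j')$ are two sequences of mutually orthogonal projections, then
\begin{equation}\label{pinch}
\Big\|\sum_j\Gamma_jT\Gamma_j'\Big\|_p=\Big(\sum_j\|\Gamma_jT\Gamma_j'\|_p^p\Big)^{1/p}\le\|T\|_p .
\end{equation}
The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon} states that
\begin{equation}\label{KSS}
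\|f(x)g(P)\|_q\le C\|f\|_{L^q}\|g\|_{L^q},\qquad 2\le q<\infty .
\end{equation}
If self-adjoint operators $B_1$, $B_2$ differ by a bounded operator and $a>b$, then by \cite{DK}
\begin{equation}\label{DK}
\|\sE_{B_1}([a,\infty))\,\sE_{B_2}((-\infty,b])\|\le\frac{\|B_1-B_2\|}{a-b}.
\end{equation}

Call a self-adjoint operator $B$ \emph{form-stable} if $\Dom(|B|^{1/2})=\fH^{1/2}$. The following is contained in \cite[Lemma 2.2 and Theorem 3.2]{GKMV}; see also \cite{McIntosh}, \cite{Nenciu}.

\begin{proposition}\label{prop:repr}
Let $H$ be bounded, self-adjoint, and boundedly invertible. Then $B=A^{1/2}HA^{1/2}$ is self-adjoint on its natural domain and boundedly invertible. It is form-stable if and only if $\sign(B)$ leaves $\fH^{1/2}$ invariant.
\end{proposition}

If $B$ is any form-stable operator, then $J=\la B\ra^{1/2}A^{-1/2}$ is an isomorphism of $\fH$. The bounded operator $H(B)=J^*B\la B\ra^{-1}J$ satisfies
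\begin{equation}\label{HB}
\la A^{1/2}u,H(B)A^{1/2}u'\ra=\la|B|^{1/2}u,\sign(B)|B|^{1/2}u'\ra,\qquad u,u'\in\fH^{1/2},
\end{equation}
and it is Fredholm if and only if $0\notin\spec_\ess(B)$.

The next lemma is an estimate for a weak Sylvester equation (cf.\ \cite{GV}).

\begin{lemma}\label{lem:sylv}
Let $B_1$, $B_2$ be form-stable with $0\notin\spec_\ess(B_i)$. If $H(B_1)-H(B_2)$ is compact or belongs to $\fS_p$, then $\sign(B_1)-\sign(B_2)$ has the same property.
\end{lemma}

\begin{proof}
Adding the same small positive constant to $B_1$ and $B_2$ changes neither difference, so we may assume that both are boundedly invertible. Put $b_i=|B_i|$ and
\[
Z=(A^{1/2}b_1^{-1/2})^*\,(H(B_1)-H(B_2))\,A^{1/2}b_2^{-1/2}.
\]
Let $\Gamma_1=\sE_{B_1}((0,r))$, $\Gamma_2=\sE_{B_2}((-r,0))$, and $X=\Gamma_1\Gamma_2$. By \eqref{HB},
\[
\Gamma_1Z\Gamma_2=b_1^{1/2}Xb_2^{-1/2}+b_1^{-1/2}Xb_2^{1/2}.
\]
The residue theorem for $b_1^zXb_2^{-z}/\sin\pi z$ in the strip $|\operatorname{Re}z|\le1/2$ gives
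\[
X=\Gamma_1\int_\R b_1^{\ii t}Zb_2^{-\ii t}\,\frac{dt}{2\cosh\pi t}\;\Gamma_2 .
\]
Letting $r\to\infty$, we see that $\Gamma_1^+\Gamma_2^-$ lies in the ideal in question, where $\Gamma_i^\pm=\sE_{B_i}(\R_\pm)$. By symmetry so does $\Gamma_1^-\Gamma_2^+$. Finally,
\begin{equation}\label{signdiff}
\sign(B_1)-\sign(B_2)=2(\Gamma_1^+\Gamma_2^--\Gamma_1^-\Gamma_2^+).\qedhere
\end{equation}
\end{proof}

\subsection{A class of potentials}
Let $V$ be a Hermitian matrix-valued tempered distribution that acts boundedly from $\fH^{1/2}$ to $\fH^{-1/2}$. Its \emph{form sum} with $D_0$ is the symmetric operator
\[
D_V=A^{1/2}H_VA^{1/2},\qquad H_V=F_0+A^{-1/2}VA^{-1/2},
\]
on the domain $\{u\in\fH^{1/2}\,|\,(D_0+V)u\in\fH\}$. It satisfies \eqref{local}. For a form-stable $B$,
\begin{equation}\label{ident}
B=D_V\quad\text{if and only if}\quad H(B)=H_V .
\end{equation}
Indeed, if $B=D_V$, the two forms agree on $\Dom(B)$, which is dense in $\fH^{1/2}$. If $H(B)=H_V$, then $D_V$ is a symmetric extension of $B$.

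Fix a real radial $\varphi\in C_0^\infty(\R^3)$ with $\varphi(k)=1$ for $|k|\le1$ and $\varphi(k)=0$ for $|k|\ge2$, and let $\psi(k)=\varphi(k)-\varphi(2k)$. Define $V_j$ by $\widehat V_0=\varphi\widehat V$ and $\widehat V_j=\psi(2^{-j}\cdot)\widehat V$, $j\ge1$. We split $V$ into its scalar part $V^{\rm s}=\frac14\tr V$ and its traceless part $V'=V-V^{\rm s}$.

\begin{definition}
The class $\cV_p$ consists of the Hermitian tempered distributions $V$ such that
\begin{itemize}
\item[(a)] $V_0^{\rm s}$ is bounded and $y_0:=\|\nabla V_0^{\rm s}\|_{L^p}+\|V_0'\|_{L^p}<\infty$;
\item[(b)] the numbers $y_j:=2^{j(3/p-1)}\|V_j\|_{L^p}$, $j\ge1$, form a sequence in $\ell^p$;
\item[(c)] if $p\le3$, then $V'=w\gamma_5$ with a scalar distribution $w$.
\end{itemize}
\end{definition}

For $3<p<6$ this class contains every Hermitian $V\in B^{3/p-1}_{p,p}$. We write $V_{\le n}=\sum_{j\le n}V_j$ and $V_{>n}=V-V_{\le n}$.

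\begin{lemma}\label{lem:upper}
Let $V\in\cV_p$. Then
\begin{itemize}
\item[(i)] each $V_{\le n}$ is bounded, and $\|A^{t-1}V_{>n}A^{-t}\|\to0$ as $n\to\infty$ for $t\in\{\frac12,s\}$;
\item[(ii)] $A^{-1/2}(V-V_0^{\rm s})A^{-1/2}$ is compact;
\item[(iii)] $[H_V,F_0]\in\fS_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a\ge b$. The block $\Pi_aV_j\Pi_b$ vanishes unless $j\le a+2$. If $a\ge b+3$, it also vanishes unless $j\ge a-1$, and \eqref{KSS} gives
\begin{equation}\label{far}
\|\Pi_aV_j\Pi_b\|_p=\|\Pi_bV_j\Pi_a\|_p\le C\,2^a\,2^{-3(a-b)/p}\,y_j .
\end{equation}
For $|a-b|\le2$ we use Bernstein's inequality $\|V_j\|_{L^\infty}\le C2^jy_j$, $j\ge1$. Since $1-t\le t<3/p$, these bounds yield, for all $a$ and $b$,
\[
\|\Pi_aA^{t-1}V_{>n}A^{-t}\Pi_b\|\le C\,2^{-(3/p-t)|a-b|}\sup_{j>n}y_j ,
\]
and (i) follows. The function $V_{\le n}-V_0^{\rm s}$ is band-limited and in $L^p$, so it tends to zero at infinity. Together with (i) this proves (ii).

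We turn to (iii). By \eqref{pinch} and \eqref{far}, the diagonal $\sum_b\Pi_{b+m}[H_V,F_0]\Pi_b$ with $|m|\ge3$ has $\fS_p$-norm at most $C2^{-(3/p-1/2)|m|}\|y\|_{\ell^p}$. This is summable in $m$ because $p<6$.

Let $|a-b|\le2$. In the block $\Pi_a[f,F_0]\Pi_b$, with $f$ a bounded scalar function, we may multiply the symbol $F_0$ by a smooth dyadic cutoff equal to one on both shells. The resulting operator is $\int\mathcal K(h)\tau_h\,dh$ with $\int|h||\mathcal K(h)|\,dh\le C2^{-a}$. Since $[f,\tau_h]=(f-f(\cdot-h))\tau_h$, inequality \eqref{KSS} gives
\[
\|\Pi_a[f,F_0]\Pi_b\|_p\le C\,2^{a(3/p-1)}\|\nabla f\|_{L^p}.
\]
For a constant matrix $X$ one has $[fX,F_0]=[f,F_0]X+f[X,F_0]$. The symbol of $[X,F_0]$ is bounded, vanishes for $X=I$, and is $O(\la\xi\ra^{-1})$ for $X=\gamma_5$. Put $r=2$ if $p\le3$ and $r=1$ if $p>3$. Then, for $j\le a+4$,
\begin{align*}
2^{-a}\|\Pi_a[V_j,F_0]\Pi_b\|_p
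&\le C2^{a(3/p-2)}\|\nabla V_j\|_{L^p}+C2^{a(3/p-r)}\|V_j'\|_{L^p}\\
&\le C2^{-(a-j)(r-3/p)}y_j .
\end{align*}
As $r>3/p$, the sum over $j$ is an $\ell^p$-sequence in $a$. By \eqref{pinch}, the five remaining diagonals belong to $\fS_p$.
\end{proof}

\begin{proposition}\label{prop:sum}
For $V\in\cV_p$ the operator $D_V$ is self-adjoint and form-stable.
\end{proposition}

\begin{proof}
Choose $n$ so that both norms in Lemma \ref{lem:upper}(i) are at most $1/2$, and let $B=D_{V_{>n}}$. By Proposition \ref{prop:repr}, $B$ is self-adjoint and boundedly invertible. The operator $D_V=B+V_{\le n}$ has the same domain as $B$ and hence, by the Heinz inequality, the same form domain. So it suffices to show that $\sign(B)$ leaves $\fH^{1/2}$ invariant.

Let $Z=A^{s-1}V_{>n}A^{-s}$ and $R_t=(D_0-\ii t)^{-1}$, $t\in\R$. Since $\|AR_t\|\le1$, the operator $Z_t=Z(I+AR_tZ)^{-1}$ is a contraction. Solving $(D_0+V_{>n}-\ii t)u=f$ in $\fH^s\subset\fH^{1/2}$ gives
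\[
(B-\ii t)^{-1}=R_t-A^{1-s}R_tZ_tA^sR_t .
\]
Recall that $\sign(B)$ is the strong limit of $\pi^{-1}\int_{-T}^T(B-\ii t)^{-1}dt$. With $\delta=s-\frac12$, $f\in\fH^{1/2}$, and $g\in\fH$ we obtain
\[
|\la A^{1/2}f,(\sign(B)-F_0)A^{-1/2}g\ra|^2
\le\int_\R|t|^{2\delta-1}\|A^{1-\delta}R_{-t}f\|^2dt\int_\R|t|^{1-2\delta}\|A^{\delta}R_tg\|^2dt .
\]
By the spectral theorem the right-hand side equals $C\|f\|^2\|g\|^2$. Hence $\sign(B)A^{-1/2}g\in\fH^{1/2}$.
\end{proof}

\section{Stability of the Form Domain}

In this section we work under the following assumption. No spectral gap is needed.

\begin{hypothesis}\label{hyp}
The operator $D$ is self-adjoint and local, and $F=\sign(D)$ satisfies $Q:=F-F_0\in\fS_p$.
\end{hypothesis}

We use the notation
\begin{gather*}
F^{(k)}=M_kFM_k^*=\sign(D-\alpha\cdot k),\\
E_l=\sE_{\la D\ra}([2^l,2^{l+1})),\qquad \Omega_j=\min\{1,(2^{-j}A)^\sigma\},\qquad l,j\ge0 .
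\end{gather*}
Note that $2^{-j}\le\Omega_j\le1$ and $\Omega_{j+1}\le\Omega_j\le2^\sigma\Omega_{j+1}$.

\subsection{Momentum cutoffs that almost commute with $D$}
Call a sequence $(N_j)_{j\ge0}$ of bounded operators \emph{negligible} if
\begin{equation}\label{N1}
\sum_j\|N_j\Omega_j^{-1}\|_p^p<\infty
\end{equation}
and there are numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{N2}
\sum_{j\ge n}\|N_ju\|^2\le\varepsilon_n\|\Omega_nu\|^2,\qquad u\in\fH .
\end{equation}
This property is preserved by sums and by multiplication from the left with bounded sequences. It is also preserved by multiplication from the right with Fourier multipliers $m_j(P)$ such that
\begin{equation}\label{mult}
|m_j(\xi)|\le C\min\{1,2^j/\la\xi\ra\}.
\end{equation}
Indeed, \eqref{N1} is clear. Condition \eqref{N2} follows from $\|N_j\Omega_j^{-1}\|\to0$ and the bound $\sum_{j\ge n}\|\Omega_jm_j(P)u\|^2\le C\|\Omega_nu\|^2$, which is obtained by summing geometric series at each $\xi$.

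For $\kappa\in C_0^\infty(\R^3)$ with $\int\kappa=0$, set
\[
\Phi_j^\kappa(T)=\int\kappa(k)\,M_{2^jk}TM_{2^jk}^*\,dk .
\]
Since $|\nabla F_0(\xi)|\le C/\la\xi\ra$, the symbols of $\Phi_j^\kappa(F_0)$ satisfy \eqref{mult}.

\begin{lemma}\label{lem:negl}
If $T\in\fS_p$, then $(\Phi_j^\kappa(T))$ is negligible.
\end{lemma}

\begin{proof}
The map $\Phi_j=\Phi_j^\kappa$ multiplies integral kernels by $\chi_j(x-y)=\chi(2^j(x-y))$, where $\chi(z)=\int\kappa(k)e^{\ii k\cdot z}dk$. As $\chi$ is a Schwartz function with $\chi(0)=0$, we have $\sum_j|\chi_j|\le C$. Hence
\begin{equation}\label{S2}
\sum_j\|\Phi_j(T)\|_2^2\le C\|T\|_2^2 .
\end{equation}
Let $1\le m\le j$. Taking the Fourier transform of the kernel in $y$ and using the Cauchy--Schwarz inequality, we get
\begin{align*}
\|\Phi_j(T)\Pi_{j-m}\|_2^2&\le C2^{3(j-m)}\int\Big(\int|\chi_j(x-y)||T(x,y)|\,dy\Big)^2dx\\
&\le C2^{-3m}\iint|\chi_j(x-y)||T(x,y)|^2\,dx\,dy .
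\end{align*}
Sum over $j$ and interpolate with the bound $\sup_j\|\Phi_j(T)\|\le C\|T\|$. Treating \eqref{S2} in the same way, we find
\[
\sum_{j\ge m}\|\Phi_j(T)\Pi_{j-m}\|_p^p\le C2^{-3m}\|T\|_p^p,\qquad\sum_j\|\Phi_j(T)\|_p^p\le C\|T\|_p^p .
\]
Now $\Omega_j^{-1}=\Pi_{\ge j}+\sum_{m=1}^j\Pi_{j-m}\Omega_j^{-1}$ and $\|\Pi_{j-m}\Omega_j^{-1}\|\le2^{m\sigma}$. Since $\sigma<3/p$, this proves \eqref{N1}.

For $u\in\Ran\Pi_{<n}$ and $j\ge n$ one has $\|\Omega_ju\|=2^{-(j-n)\sigma}\|\Omega_nu\|$, so \eqref{N2} for such $u$ follows from \eqref{N1}. To handle $\Ran\Pi_{\ge n}$ it suffices to prove
\begin{equation}\label{tail}
\lim_{n\to\infty}\ \sup_{\|u\|=1}\ \sum_{j\ge n}\|\Phi_j(T)u\|^2=0 .
\end{equation}
For $T\in\fS_2$ this follows from \eqref{S2}. For $p>2$ we use the H\"ormander--Mikhlin theorem for Schur multipliers (see \cite[Theorem A]{CGPT}): multiplication of kernels on $\R^3\times\R^3$ by $m(x-y)$ is bounded on $\fS_p$, $1<p<\infty$, with norm at most $C_p\sum_{|\gamma|\le2}\sup_z|z|^{|\gamma|}|\partial^\gamma m(z)|$. This quantity is bounded uniformly over all finite sums $m=\sum\pm\chi_j$. Averaging over the signs gives
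\[
\sum_j\|\Phi_j(T)u\|^2\le C\|T\|_p^2\|u\|^2 .
\]
As $\fS_2$ is dense in $\fS_p$, \eqref{tail} follows.
\end{proof}

\begin{lemma}\label{lem:G}
Assume Hypothesis \ref{hyp}. Let $\phi\in C_0^\infty(\R^3)$ be real and $g=|\nabla\phi|^2$. There are uniformly bounded self-adjoint operators $G_j$ and real scalar functions $g_j$ such that
\begin{itemize}
\item[(i)] $|g_j(\xi)-g(2^{-j}\xi)|\le C2^{-j}$ for all $\xi$;
\item[(ii)] $\Ran G_j\subset\Dom(D)$ and $\|DG_j\|\le C2^j$;
\item[(iii)] $N_j=G_j-g_j(P)$ and the closures $N_j'$ of $2^{-j}[D,G_j]$ form negligible sequences.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=-(8\pi)^{-1}\Delta^2\phi$ and $\kappa_i(k)=k_i\kappa(k)$. These functions have integral zero, and $\kappa*|\cdot|=\phi$. Put
\[
T_j=\Phi_j^\kappa(F),\qquad S_j=\sum_{i=1}^3\Phi_j^{\kappa_i}([\alpha_i,F]),\qquad G_j=T_j^2 .
\]
Define $T_j^0$ and $S_j^0$ in the same way with $F_0$ in place of $F$. They are Fourier multipliers satisfying \eqref{mult}. By Lemma \ref{lem:negl}, the sequences $T_j-T_j^0$ and $S_j-S_j^0$ are negligible.

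Since $|F_0(\xi)-\alpha\cdot\xi/|\xi||\le C/|\xi|$ and $|\kappa|*|\cdot|^{-1}$ is bounded, the symbol of $T_j^0$ is
\[
\int\kappa(k)F_0(\xi-2^jk)\,dk=\alpha\cdot(\nabla\phi)(2^{-j}\xi)+O(2^{-j}),
\]
uniformly in $\xi$. It is a real linear combination of the anticommuting matrices $\alpha_i,\beta$. Hence its square is a scalar $g_j(\xi)$, and (i) holds.

The operator $F^{(k)}$ commutes with $D-\alpha\cdot k$. It therefore preserves $\Dom(D)$, and $[D,F^{(k)}]=[\alpha\cdot k,F^{(k)}]$. As $D$ is closed, $T_j$ preserves $\Dom(D)$ and
\[
[D,T_j]=2^jS_j,\qquad\text{and likewise}\qquad[D_0,T_j^0]=2^jS_j^0 .
\]
In particular, $S_j^0T_j^0+T_j^0S_j^0=2^{-j}[D_0,g_j(P)]=0$. Thus
\begin{align*}
N_j&=T_j(T_j-T_j^0)+(T_j-T_j^0)T_j^0,\\
N_j'&=S_j(T_j-T_j^0)+(S_j-S_j^0)T_j^0+T_j(S_j-S_j^0)+(T_j-T_j^0)S_j^0,
\end{align*}
which proves (iii).

By \eqref{DK}, $\|\sE_{|D|}((\lambda,\infty))(F^{(k)}-F)\|\le4|k|/\lambda$. Since $\int\kappa=0$, it follows that
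\[
\||D|^{1/2}T_ju\|^2=\int_0^\infty\|\sE_{|D|}((\lambda,\infty))T_ju\|^2d\lambda
\le C\|u\|^2\int_0^\infty\min\{1,2^j/\lambda\}^2d\lambda\le C2^j\|u\|^2 .
\]
On $\Dom(D)$ we have $DG_j=2^jS_jT_j+T_jDT_j$, and both terms have norm $O(2^j)$. Closedness of $D$ gives (ii).
\end{proof}

Fix a real $\phi_*\in C_0^\infty$, supported in $|\xi|\le5$, with $|\nabla\phi_*|\le1$ everywhere and $\phi_*(\xi)=\xi_1$ for $|\xi|\le1$. One obtains such a function by mollifying $\max\{-h,\min\{\xi_1,h\}\}$, where $h=(4-|\xi|)_+$.

\subsection{Comparison of energy and momentum}
We first show that states of low momentum have low energy.

\begin{lemma}\label{lem:up}
Under Hypothesis \ref{hyp}, $\|E_l\Pi_j\|\le C2^{-\sigma(l-j)}$ for all $l,j\ge0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:G} with $\phi=\phi_*$. Parts (i) and (iii) give
\[
\limsup_{j\to\infty}\|G_j\|\le1,\qquad\|(I-G_j)u\|\le C\|\Omega_ju\| .
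\]
Writing $G_j=I-(I-G_j)$, we also get $\|N_{j+1}'G_ju\|\le C\|\Omega_ju\|$. The numbers $b_j=2^{-j}\|DG_j\Omega_j^{-1}\|$ are finite, and the identity
\[
DG_{j+1}=DG_{j+1}(I-G_j)+2^{j+1}N_{j+1}'G_j+G_{j+1}DG_j
\]
shows that $b_{j+1}\le C+2^{\sigma-1}\|G_{j+1}\|\,b_j$. Since $\sigma<1$, the sequence $(b_j)$ is bounded. For $l\ge1$ we conclude that
\[
\|E_lu\|\le\|(I-G_l)u\|+2^{1-l}\|DG_lu\|\le C\|\Omega_lu\|,
\]
which implies the claim. The case $l=0$ is trivial.
\end{proof}

The converse rests on the positivity of $|D-\alpha\cdot k|$.

\begin{lemma}\label{lem:down}
Under Hypothesis \ref{hyp}, $\|\Omega_nE_l\|\le C2^{-s(n-l)}$ for all $n,l\ge0$.
\end{lemma}

\begin{proof}
Fix $\zeta$ with $\frac12\le|\zeta|\le2$ and apply Lemma \ref{lem:G} with $\phi(\xi)=\phi_*(40(\xi-\zeta))/40$. Then $g=1$ near $\zeta$, and $g$ is supported in $|\xi-\zeta|\le\frac18$. For $u\in\Dom(D)$ put
\[
z=G_ju,\qquad z_0=g(2^{-j}P)u,\qquad k=2^{j-1}\zeta .
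\]
Since $\la F^{(k)}z,(D-\alpha\cdot k)z\ra\ge0$, we have
\begin{equation}\label{pos}
\operatorname{Re}\la F^{(k)}z,(\alpha\cdot k)z\ra\le\|z\|\,\|Dz\| .
\end{equation}
On the support of $\widehat z_0$ one has $|\xi-k|\ge2^{j-3}$, $\la\xi-k\ra\le2^{j+1}$, and $(\xi-k)\cdot k\ge4^j/32$. Therefore
\[
\operatorname{Re}\la F_0(P-k)z_0,(\alpha\cdot k)z_0\ra=\int\frac{(\xi-k)\cdot k}{\la\xi-k\ra}|\widehat z_0(\xi)|^2d\xi\ge2^{j-6}\|z_0\|^2 .
\]
Moreover, $F^{(k)}-F_0(P-k)=M_kQM_k^*$ and $\|QM_k^*z_0\|\le\|Q\,\sE_{|P|}([2^{j-3},\infty))\|\,\|z_0\|$. The last operator norm tends to zero because $Q$ is compact. For all $j$ above a threshold independent of $u$ we thus have
\[
\operatorname{Re}\la F^{(k)}z_0,(\alpha\cdot k)z_0\ra\ge2^{j-7}\|z_0\|^2 .
\]
Let $r=\|z-z_0\|+2^{-j}\|Dz\|$. Comparison with \eqref{pos} gives $\|z_0\|^2\le Cr(\|z_0\|+r)$, so that $\|z_0\|\le Cr$. As $Dz=G_jDu+2^jN_j'u$, this means
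\[
\|g(2^{-j}P)u\|\le C\big(\|N_ju\|+\|N_j'u\|+2^{-j}\|\la D\ra u\|\big).
\]

The shell $\frac12\le|\xi|\le2$ is covered by finitely many of the sets $\{g=1\}$. We add the squares of the corresponding estimates, sum over $j\ge n$, and use \eqref{N2}. For large $n$ this gives
\[
\|\Pi_{\ge n}u\|^2\le\varepsilon_n\|\Omega_nu\|^2+C4^{-n}\|\la D\ra u\|^2,\qquad\varepsilon_n\to0 .
\]
Now $\Omega_{n+1}^2\le4^{-\sigma}\Omega_n^2+\Pi_{\ge n}$ and $s<\sigma$. Hence there is an $n_1$ such that, for every $l$ and every unit vector $u\in\Ran E_l$,
\[
\|\Omega_{n+1}u\|^2\le4^{-s}\|\Omega_nu\|^2+C4^{l-n},\qquad n\ge n_1 .
\]
Iterating from $n=\max\{l,n_1\}$ and using $s<1$ proves the claim. For smaller $n$ it is trivial.
\end{proof}

We next improve Lemma \ref{lem:up} to an estimate in $\fS_p$.

\begin{lemma}\label{lem:Sp}
Under Hypothesis \ref{hyp} there are an integer $m_0$ and a sequence $(d_l)\in\ell^p$ such that
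\[
\|E_l\Pi_j\|_p\le2^{-s(l-j)}d_l\qquad\text{whenever}\quad l-j\ge m_0 .
\]
\end{lemma}

\begin{proof}
Take $\phi=\phi_*$ in Lemma \ref{lem:G} and let $e_n=\|N_n\Omega_n^{-1}\|_p+\|N_n'\Omega_n^{-1}\|_p$, so that $(e_n)\in\ell^p$. By Lemmas \ref{lem:up} and \ref{lem:down}, uniformly in $t\in\R$,
\[
\|\Omega_ne^{\ii tD}\Pi_j\|\le\sum_i\|\Omega_nE_i\|\,\|E_i\Pi_j\|
\le C\sum_i2^{-s(n-i)}\min\{1,2^{-\sigma(i-j)}\}\le C2^{-s(n-j)} .
\]
Duhamel's formula $[e^{\ii tD},G_n]=\ii2^n\int_0^te^{\ii(t-t')D}N_n'e^{\ii t'D}dt'$ then yields
\begin{equation}\label{duh}
\|[e^{\ii tD},G_n]\Pi_j\|_p\le C|t|\,2^n\,2^{-s(n-j)}e_n .
\end{equation}

Let $\theta$ be a smooth function on $\R$ with $\theta(t)=0$ for $|t|\le\frac14$ and $\theta(t)=1$ for $|t|\ge\frac12$. Put
\[
\Theta=\theta(2^{-l}D),\qquad\Gamma=\sE_{|D|}([2^{l-2},\infty)),\qquad X=\Theta\Pi_j=\Gamma X .
\]
By Lemma \ref{lem:G}(ii) we can fix an integer $q\ge0$ such that $\|G_n\Gamma\|=\|\Gamma G_n\|\le\frac14$ for $n=l-q$. Choose $m_0>q$ so large that $l-j\ge m_0$ implies $g_n\ge\frac12$ on the shell defining $\Pi_j$. The inverse $h$ of $g_n(P)$ on $\Ran\Pi_j$, extended by zero, then satisfies $\|h\|\le2$. We have
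\[
Xg_n(P)=G_n\Gamma X+Z,\qquad Z=[\Theta,G_n]\Pi_j-\Theta N_n\Pi_j .
\]
Writing $1-\theta$ as a Fourier integral and using \eqref{duh}, we get $\|Z\|_p\le C2^{-s(n-j)}e_n$. Iteration of $X=G_n\Gamma Xh+Zh$ gives $X=\sum_{i\ge0}(G_n\Gamma)^iZh^{i+1}$, so that $\|X\|_p\le4\|Z\|_p$. Since $E_l\Pi_j=E_lX$, the lemma holds with $d_l=Ce_{l-q}$.
\end{proof}

\begin{theorem}\label{thm:stab}
Assume Hypothesis \ref{hyp}. Then $D$ is form-stable and $[H(D),F_0]\in\fS_p$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:up} and \ref{lem:down} give $\|E_l\Pi_j\|\le C2^{-s|l-j|}$. Since $s>\frac12$, the Schur test shows that $\sum_l2^l\|E_lu\|^2$ and $\sum_j2^j\|\Pi_ju\|^2$ are comparable for all $u\in\fH$. Thus $D$ is form-stable.

Decompose $\la D\ra^{1/2}QA^{-1/2}$ into the diagonals
\[
\Delta_m=\sum_jE_{j+m}\la D\ra^{1/2}QA^{-1/2}\Pi_j,\qquad m\in\Z .
\]
By \eqref{pinch}, $\|\Delta_m\|_p\le C2^{m/2}\|Q\|_p$ for all $m$. For $m\ge m_0$, Lemma \ref{lem:Sp} and the identity $E_lQ\Pi_j=FE_l\Pi_j-E_l\Pi_jF_0$ give $\|\Delta_m\|_p\le C2^{-(s-1/2)m}$. Hence $\la D\ra^{1/2}QA^{-1/2}\in\fS_p$, and therefore $A^{1/2}QA^{-1/2}\in\fS_p$.

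As in the proof of \cite[Theorem 3.2]{GKMV}, consider the involution $K=A^{1/2}FA^{-1/2}$, and let $H=H(D)$. By \eqref{HB},
\[
\la A^{1/2}u,HKA^{1/2}u'\ra=\la|D|^{1/2}u,|D|^{1/2}u'\ra,
\]
so $HK=K^*H$. We have just shown that $K-F_0\in\fS_p$. Consequently,
\[
[H,F_0]=(K-F_0)^*H-H(K-F_0)\in\fS_p .\qedhere
\]
\end{proof}

\section{Reconstruction of the Potential}

This section provides the converse of Lemma \ref{lem:upper}(iii). The method is the usual one for lower bounds on paracommutators \cite{JP}: one inverts the symbol locally in momentum space.

\begin{theorem}\label{thm:rec}
Let $D$ be self-adjoint, local, and form-stable, and suppose that $W=[H(D),F_0]\in\fS_p$. Then $D=D_V$ for some $V\in\cV_p$.
\end{theorem}

\begin{proof}
\emph{Step 1: the potential.} Define $V=A^{1/2}(H(D)-F_0)A^{1/2}$ as a bounded map from $\fH^{1/2}$ to $\fH^{-1/2}$. Both $D$ and $D_0$ satisfy \eqref{local}, and this identity extends by density to their forms on $\fH^{1/2}$. Hence $V$ commutes with every $M_k$. In the Fourier representation it is a continuous translation invariant map from $\mathcal S$ to $\mathcal S'$, that is, a convolution. So $V$ is multiplication by a Hermitian tempered distribution, and $D=D_V$ by \eqref{ident}.

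The values of $V_0$ are obtained by testing $V$ on translates of one Schwartz function $f$. Since $f=\la x\ra^{-2}\cdot\la x\ra^2f$ is a product of two functions in $H^{1/2}(\R^3)$, the function $V_0$ is bounded.

\emph{Step 2: a testing inequality.} The map $Y=[V,F_0]=A^{1/2}WA^{1/2}$ has the Fourier kernel $(2\pi)^{-3/2}L(\xi,\eta)\widehat V(\xi-\eta)$, where $L$ acts on $4\times4$ matrices by
\[
L(\xi,\eta)X=XF_0(\eta)-F_0(\xi)X .
\]
For $R>0$ write $L_R(\xi,\eta)=L(R\xi,R\eta)$. Let $\cO=\{\frac12<|\xi|<7\}$, and let $\Gamma_R$ be the projection onto momenta in $R\cO$. Suppose that $\Lambda$ is smooth and supported in a fixed compact subset of $\cO\times\cO$, with values in the linear maps from matrices to a finite-dimensional space. Define $f$ by
\[
\widehat f(Rk)=\Big(\int\Lambda(\eta+k,\eta)L_R(\eta+k,\eta)\,d\eta\Big)\widehat V(Rk).
\]
We claim that
\begin{equation}\label{test}
\|f\|_{L^p}\le C\|\Lambda\|_{C^7}\,R^{-3/p}\la R\ra\,\|\Gamma_RW\Gamma_R\|_p .
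\end{equation}

We argue entrywise and expand $\Lambda$ in an absolutely convergent Fourier series, multiplied by cutoffs in $\xi$ and $\eta$. It then suffices to treat $\Lambda=\overline{a(\xi)}\,b(\eta)$ with $a,b\in C_0^\infty(\cO)$ and $|a|,|b|\le1$, with a constant independent of $a$ and $b$. In this case
\[
R^3f(x)=\la\tau_xu_a,\Gamma_RY\Gamma_R\,\tau_xu_b\ra,\qquad\widehat u_a=a(\cdot/R),\quad\widehat u_b=b(\cdot/R).
\]
The map $T\mapsto\la\tau_xu_a,T\tau_xu_b\ra$ sends bounded operators to $L^\infty(dx)$ with norm at most $CR^3$. By Plancherel's theorem, applied to rank one operators, it sends $\fS_1$ to $L^1(dx)$ with norm at most $C$. By interpolation its norm from $\fS_p$ to $L^p$ is at most $CR^{3-3/p}$. This proves \eqref{test}.

\emph{Step 3: nonzero frequencies.} Fix $0\le\rho\in C_0^\infty(\{3<|\eta|<4\})$, $\rho\ne0$. Taking adjoints with respect to the trace inner product, put
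\[
\cG_R(k)=\int\rho(\eta)\,(L_R^*L_R)(\eta+k,\eta)\,d\eta,\qquad\tfrac12\le|k|\le2 .
\]
With $\mu=1/R$ we have $F_0(R\xi)=(\alpha\cdot\xi+\mu\beta)(|\xi|^2+\mu^2)^{-1/2}$. Hence $L_R$ and $\cG_R$ depend smoothly on $\mu\ge0$, the value $\mu=0$ included.

We show that $\cG_R(k)$ is invertible for all $\mu\ge0$. If $X$ is in its kernel, then $L_R(\eta+k,\eta)X=0$ on an open set and hence, by analyticity, for all $\eta\ne0,-k$. For a unit vector $\omega$ and $t\to\infty$,
\begin{equation}\label{expand}
F_0(R(t\omega+k))=\alpha\cdot\omega+t^{-1}\big(\mu\beta+\alpha\cdot(k-(k\cdot\omega)\omega)\big)+O(t^{-2}).
\end{equation}
Taking $\eta=t\omega$ and comparing the terms of order $t^{-1}$ gives
\[
\mu[X,\beta]=\alpha\cdot(k-(k\cdot\omega)\omega)\,X .
\]
The choice $\omega\parallel k$ shows that the left-hand side is zero. The choice $\omega\perp k$ then gives $X=0$.

We may therefore apply \eqref{test} with
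\[
\Lambda(\xi,\eta)=\psi(\xi-\eta)\rho(\eta)\,\cG_R(\xi-\eta)^{-1}L_R(\xi,\eta)^*,
\]
for which $\widehat f=\psi(\cdot/R)\widehat V$. Thus this $f$ belongs to $L^p$ for every $R>0$. By compactness in $(k,\mu)$, the norms $\|\Lambda\|_{C^7}$ are bounded for $R\ge1$, so that
\[
2^{j(3/p-1)}\|V_j\|_{L^p}\le C\|\Gamma_{2^j}W\Gamma_{2^j}\|_p,\qquad j\ge1 .
\]
The projections $\Gamma_{2^j}$ are mutually orthogonal when $j$ runs through a residue class modulo $4$. By \eqref{pinch}, condition (b) in the definition of $\cV_p$ holds.

\emph{Step 4: frequencies near zero.} For a traceless matrix $X'$ and $b\in\C^3$ let
\[
\widetilde L(\eta,k)(X',b)=L(\eta+k,\eta)X'-\int_0^1b\cdot\nabla F_0(\eta+tk)\,dt .
\]
Then $L(\eta+k,\eta)(\lambda I+X')=\widetilde L(\eta,k)(X',\lambda k)$. Put $\widetilde\cG(k)=\int\rho(\eta)(\widetilde L^*\widetilde L)(\eta,k)\,d\eta$.

If $\widetilde\cG(0)(X',b)=0$, then $[X',F_0(\eta)]=b\cdot\nabla F_0(\eta)$ for all $\eta$ by analyticity. Expanding along $\eta=t\omega$ as in \eqref{expand}, we find
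\[
[X',\alpha\cdot\omega]=0,\qquad[X',\beta]=\alpha\cdot(b-(b\cdot\omega)\omega)
\]
for all unit vectors $\omega$. Thus $(b\cdot\omega)\omega$ does not depend on $\omega$, which forces $b=0$. Then $X'$ is traceless and commutes with all Dirac matrices, so $X'=0$.

Hence $\widetilde\cG(k)$ is invertible on the support of $\varphi(2^nk)$ for some $n\ge1$. Apply \eqref{test} with $R=1$ and
\[
\Lambda(\eta+k,\eta)=\varphi(2^nk)\rho(\eta)\,\widetilde\cG(k)^{-1}\widetilde L(\eta,k)^* .
\]
It shows that $\varphi(2^nk)\widehat{V'}$ and $\varphi(2^nk)\,k\,\widehat{V^{\rm s}}$ are Fourier transforms of $L^p$-functions. The difference $\varphi-\varphi(2^n\cdot)$ is a finite sum of functions $\psi(\cdot/R)$, which were treated in Step 3. This proves condition (a).

\emph{Step 5: the matrix structure.} Let $p\le3$ and $\widehat u,\widehat u'\in C_0^\infty(\R^3;\C^4)$. If $\nu$ runs through a sufficiently coarse lattice $r\Z^3$, the vectors $A^{1/2}M_\nu u$ are mutually orthogonal and have norms $O(\la\nu\ra)$. The same holds for $u'$. By \eqref{pinch},
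\[
\sum_\nu\la\nu\ra^{-p}|\la M_\nu u,YM_\nu u'\ra|^p\le C\|W\|_p^p .
\]
On the other hand,
\[
\la M_\nu u,YM_\nu u'\ra=\la u,[V,F_0(P+\nu)]u'\ra=\la u,[V,\alpha\cdot\nu/|\nu|]u'\ra+O(|\nu|^{-1}).
\]
Since $\sum\la\nu\ra^{-p}$ diverges in every open cone, $V$ commutes with $\alpha_1,\alpha_2,\alpha_3$. The commutant of these matrices is spanned by $I$ and $\gamma_5$, which proves condition (c).
\end{proof}

\section{The Classification Theorems}

\subsection{Schatten classes}

\begin{theorem}\label{thm:Sp}
Let $2\le p<6$ and let $D$ be self-adjoint and local. The following are equivalent:
\begin{itemize}
\item[(i)] $0\notin\spec_\ess(D)$ and $\sign(D)-\sign(D_0)\in\fS_p$;
\item[(ii)] $\Dom(|D|^{1/2})=\fH^{1/2}$, the operator $H(D)$ is Fredholm, and $[H(D),F_0]\in\fS_p$;
\item[(iii)] $D=D_V$ for some $V\in\cV_p$ with $\limsup_{|x|\to\infty}|V_0^{\rm s}(x)|<1$.
\end{itemize}
Moreover, $D_V$ is self-adjoint and local for every $V\in\cV_p$.
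\end{theorem}

\begin{proof}
The last statement follows from Proposition \ref{prop:sum}, and (i)$\Rightarrow$(ii) follows from Theorem \ref{thm:stab}.

(ii)$\Rightarrow$(iii). By Theorem \ref{thm:rec}, $D=D_V$ with $V\in\cV_p$. Choose $x_n\to\infty$ such that $V_0^{\rm s}(x_n)\to c$, where $|c|$ is the upper limit in (iii). The band-limited $L^p$-function $\nabla V_0^{\rm s}$ tends to zero at infinity, so $V_0^{\rm s}(\cdot+x_n)\to c$ boundedly and locally uniformly. By Lemma \ref{lem:upper}(ii), $\tau_{x_n}^*H_V\tau_{x_n}\to F_0+cA^{-1}$ strongly. Since $H_V$ is Fredholm and $\tau_{x_n}\to0$ weakly, there is a $\delta>0$ with $\|(F_0+cA^{-1})u\|\ge\delta\|u\|$ for all $u$. The symbol of this operator has the eigenvalues $\pm1+c/\la\xi\ra$. Hence $|c|<1$.

(iii)$\Rightarrow$(i). By Proposition \ref{prop:sum} and \eqref{ident}, $D$ is form-stable and $H(D)=H_V$. Let $f$ equal $V_0^{\rm s}$ outside a large ball and zero inside, so that $\|f\|_{L^\infty}<1$. Then $H_f$ is boundedly invertible, and $H_V-H_f$ is compact by Lemma \ref{lem:upper}(ii). Thus $H_V$ is Fredholm and $0\notin\spec_\ess(D)$.

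Write $F=\sign(D)$. The operator $D_0+f$ has domain $\fH^1$ and is therefore form-stable. By Lemma \ref{lem:sylv}, $F-\sign(D_0+f)$ is compact. The two terms in \eqref{signdiff} have orthogonal ranges and orthogonal initial spaces, so \eqref{DK} gives
\[
\|\sign(D_0+f)-F_0\|\le2\|f\|_{L^\infty}<2 .
\]
It follows that $F+F_0=2F_0+(F-F_0)$ is Fredholm.

The operator $F_0DF_0$ is form-stable, and $H(F_0DF_0)=F_0H_VF_0$. By Lemma \ref{lem:upper}(iii), this differs from $H_V$ by an element of $\fS_p$. A second application of Lemma \ref{lem:sylv} gives $F-F_0FF_0\in\fS_p$. Hence
\[
(F-F_0)(F+F_0)=[F,F_0]\in\fS_p ,
\]
and $F-F_0\in\fS_p$ because $F+F_0$ is Fredholm.
\end{proof}

\subsection{Regular fields}

\begin{theorem}\label{thm:HS}
Let $D$ be self-adjoint and local. Then $\sign(D)-\sign(D_0)\in\fS_2$ if and only if
\[
D=D_0+c+v+w\gamma_5\quad\text{on}\quad\Dom(D)=H^1(\R^3;\C^4),
\]
where
\begin{itemize}
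\item[(i)] $v$ is real, and $\widehat v$ is a locally integrable function satisfying \eqref{first};
\item[(ii)] $w$ is real and belongs to $H^{1/2}(\R^3)$;
\item[(iii)] $c\in\R$, and $\sign(D)-\sign(D-c)$ has finite rank.
\end{itemize}
Given {\rm(i)} and {\rm(ii)}, condition {\rm(iii)} holds if $|c|<1$ and fails if $|c|>1$.
\end{theorem}

\begin{proof}
We first identify $\cV_2$. If $V\in\cV_2$, then $k\widehat{V_0^{\rm s}}\in L^2$. Since $|k|^{-1}$ is locally square integrable, $\widehat{V_0^{\rm s}}$ is the sum of an $L^1$-function and a multiple of the delta function. By Plancherel's theorem, $\cV_2$ therefore consists exactly of the potentials $c+v+w\gamma_5$ with $c\in\R$ and $v,w$ as in (i) and (ii).

The low frequency part of such a $v$ is continuous and tends to zero at infinity. Its high frequency part, like $w$, lies in $H^{1/2}\subset L^3$. By the Sobolev inequality, $v+w\gamma_5$ is relatively compact with respect to $D_0$. So the operator sum $D_0+c+v+w\gamma_5$ is self-adjoint on $\fH^1$, coincides with the form sum, and has essential spectrum $\spec(D_0)+c$. Theorem \ref{thm:Sp}, applied to $v+w\gamma_5$, shows that this operator satisfies
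\[
\sign(D-c)-\sign(D_0)\in\fS_2 .
\]
The difference $\sign(D)-\sign(D-c)$ is $\pm2$ times the spectral projection of $D$ for a half-open interval with endpoints $0$ and $c$. Hence, for operators of this form, \eqref{regular} is equivalent to (iii). The statement on $|c|$ follows from the location of the essential spectrum.

Finally, if $D$ is local and satisfies \eqref{regular}, then Theorems \ref{thm:stab} and \ref{thm:rec} show that $D=D_V$ with $V\in\cV_2$.
\end{proof}

\begin{example}
The electric potential with $\widehat v(k)=\la k\ra^{-2}(\log(2+|k|))^{-\gamma}$ is regular if and only if $\gamma>\frac12$. The logarithmic sufficient condition mentioned in the Introduction requires $\gamma>1$.

Every regular potential is locally in $H^{1/2}$. Hence a square well is not regular. Neither is any local self-adjoint realization of a potential with a Coulomb singularity, whatever its nonzero strength.
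\end{example}

\subsection{On the exponent six}
The restriction $p<6$ in Theorems \ref{thm:stab} and \ref{thm:Sp} cannot be relaxed.

\begin{example}\label{ex:six}
Let
\[
\vartheta(x)=\chi(x)\sum_{j\ge1}j^{-1/2}2^{-j/2}\cos(2^jx_1),
\]
where $\chi\in C_0^\infty(\R^3)$ is real, equals a nonzero constant on $[-10,10]^3$, and is so small that $|\vartheta|\le1$. Put $U=e^{\ii\vartheta}$ and $D=UD_0U^*$. This operator is self-adjoint, local, and boundedly invertible, and
\[
\sign(D)-\sign(D_0)=[U-1,F_0]\,U^* .
\]

Splitting the series at $2^j\approx1/|h|$ gives $|\vartheta(x+h)-\vartheta(x)|\le C|h|^{1/2}|\log|h||^{-1/2}$ for $|h|\le\frac12$. Therefore
\[
\iint\frac{|U(x)-U(y)|^6}{|x-y|^6}\,dx\,dy<\infty .
\]
By the Janson--Wolff theorem \cite{JW}, finiteness of this integral implies that the commutators of $U$ with the Riesz transforms $P_i/|P|$ belong to $\fS_6$. Both $U-1$ and the symbol of $F_0-\alpha\cdot P/|P|$ lie in $L^6$. By \eqref{KSS} we conclude that $\sign(D)-\sign(D_0)\in\fS_6$.

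On the other hand, $\sum j^{-1}=\infty$, so $\vartheta$ is not locally in $H^{1/2}$. As $\vartheta$ is a Lipschitz function of $U$, neither is $U$. Consequently, $\Dom(D)=U\fH^1$ is not contained in $\fH^{1/2}$. For every $p\ge6$ the operator $D$ thus satisfies condition (i) of Theorem \ref{thm:Sp}, while it is neither form-stable nor a form sum.
\end{example}

\begin{thebibliography}{99}

\bibitem{CGPT} J.~M.~Conde-Alonso, A.~M.~Gonz\'alez-P\'erez, J.~Parcet, and E.~Tablate, \emph{Schur multipliers in Schatten--von Neumann classes}, Ann. of Math. (2) \textbf{198} (2023), 1229--1260.

\bibitem{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{DDMS} D.-A.~Deckert, D.~D\"urr, F.~Merkl, and M.~Schottenloher, \emph{Time-evolution of the external field problem in quantum electrodynamics}, J. Math. Phys. \textbf{51} (2010), 122301.

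\bibitem{GKMV} L.~Grubi\v si\'c, V.~Kostrykin, K.~A.~Makarov, and K.~Veseli\'c, \emph{Representation theorems for indefinite quadratic forms revisited}, Mathematika \textbf{59} (2013), 169--189; arXiv:1003.1908.

\bibitem{GV} L.~Grubi\v si\'c and K.~Veseli\'c, \emph{On weakly formulated Sylvester equations and applications}, Integral Equations Operator Theory \textbf{58} (2007), 175--204.

\bibitem{Hainzl} C.~Hainzl, \emph{On the vacuum polarization density caused by an external field}, Ann. Henri Poincar\'e \textbf{5} (2004), 1137--1157; arXiv:math-ph/0307002.

\bibitem{JP} S.~Janson and J.~Peetre, \emph{Paracommutators---boundedness and Schatten--von Neumann properties}, Trans. Amer. Math. Soc. \textbf{305} (1988), 467--504.

\bibitem{JW} S.~Janson and T.~H.~Wolff, \emph{Schatten classes and commutators of singular integral operators}, Ark. Mat. \textbf{20} (1982), 301--310.

\bibitem{Klaus} M.~Klaus, \emph{Non-regularity of the Coulomb potential in quantum electrodynamics}, Helv. Phys. Acta \textbf{53} (1980), 36--39.

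\bibitem{KS} M.~Klaus and G.~Scharf, \emph{The regular external field problem in quantum electrodynamics}, Helv. Phys. Acta \textbf{50} (1977), 779--802.

\bibitem{McIntosh} A.~McIntosh, \emph{Hermitian bilinear forms which are not semibounded}, Bull. Amer. Math. Soc. \textbf{76} (1970), 732--737.

\bibitem{MR} J.~Mickelsson and S.~G.~Rajeev, \emph{Current algebras in $d+1$ dimensions and determinant bundles over infinite-dimensional Grassmannians}, Comm. Math. Phys. \textbf{116} (1988), 365--400.

\bibitem{Nenciu} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. \textbf{48} (1976), 235--247.

\bibitem{NS} G.~Nenciu and G.~Scharf, \emph{On regular external fields in quantum electrodynamics}, Helv. Phys. Acta \textbf{51} (1978), 412--424.

\bibitem{Ruijsenaars} S.~N.~M.~Ruijsenaars, \emph{Charged particles in external fields. I. Classical theory}, J. Math. Phys. \textbf{18} (1977), 720--737.

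\bibitem{SS} D.~Shale and W.~F.~Stinespring, \emph{Spinor representations of infinite orthogonal groups}, J. Math. Mech. \textbf{14} (1965), 315--322.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Thaller} B.~Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
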